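\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\title{A Brooks-type theorem for correspondence recoloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a connected graph in which every vertex $v$ has a list of at least $\deg(v)+1$ colors. A coloring is \emph{unfrozen} if some vertex can be recolored. When the maximum degree is at least three, any two unfrozen list colorings are joined by a sequence of single-vertex recolorings (Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang 2025). This fails for correspondence colorings, and the same authors asked for the exceptions.

We prove that the exceptional graphs are exactly the paths on at least four vertices, the cycles, and the cliques of size at least three with at most one leaf attached to each vertex. In every other graph, a quadratic number of steps suffices. We also answer their question on complete graphs. The bad full covers of $K_n$ form one infinite family, described by $(P_4,2K_2)$-free graphs, together with one sporadic cover, the M\"obius--Kantor graph.
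\end{abstract}

\section{Introduction}

Recoloring asks whether one coloring of a graph can be turned into another by changing one vertex at a time, without ever creating a conflict (see~\cite{Heuvel} for a survey). We study it for the correspondence colorings of Dvo\v{r}\'ak and Postle~\cite{DP}, in which every edge has its own matching of forbidden pairs of colors.

All graphs are finite and simple, and $n$ is the number of vertices of $G$. A \emph{cover} of $G$ consists of disjoint finite lists $L(v)$, for $v\in V(G)$, and of a graph $H$ on their union. The edges of $H$ form a matching between $L(u)$ and $L(v)$ for every edge $uv$ of $G$, and $H$ has no other edge. \emph{Throughout the paper, covers satisfy $|L(v)|\ge \deg(v)+1$ for every $v$.} A \emph{coloring} is an independent set of $H$ with one element in each list. List coloring is the case where the matchings join the colors with the same name.

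Two colorings are \emph{equivalent} if a sequence of colorings leads from one to the other, changing one vertex at each step. A vertex is \emph{frozen} in a coloring if it cannot be recolored, and a coloring is \emph{unfrozen} if some vertex is not frozen. A \emph{class} is an equivalence class of unfrozen colorings. A cover is \emph{bad} if it has at least two classes, and a graph is \emph{robust} if it has no bad cover.

All the $(\Delta+2)$-colorings of a graph of maximum degree $\Delta$ are equivalent~\cite{Jerrum}, and this extends to covers with $|L(v)|\ge\deg(v)+2$~\cite{CCC}. With one color fewer, frozen colorings appear. Feghali, Johnson and Paulusma~\cite{FJP} proved that they are the only obstruction: in a connected graph with $\Delta\ge3$, the unfrozen $(\Delta+1)$-colorings form at most one class, of diameter $O(n^2)$. The diameter is even linear for fixed $\Delta$~\cite{BFHR}. Cambie, Cames van Batenburg, Cranston, van den Heuvel and Kang~\cite{CCCHK} extended the result of~\cite{FJP} to lists of size $\deg(v)+1$. They found that cliques can have bad covers. They asked whether a version of their theorem holds for correspondence colorings, possibly with further exceptional graphs~\cite[Question~30(c)]{CCCHK}.

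We give a complete answer. A \emph{spiked clique} is obtained from a clique of size at least three by attaching at most one leaf to each vertex.

\begin{theorem}\label{thm:graphs}
A connected graph has a bad cover if and only if it is a path on at least four vertices, a cycle or a spiked clique. In every cover of any other connected graph, any two unfrozen colorings are joined by $O(n^2)$ recolorings.
\end{theorem}

We prove Theorem~\ref{thm:graphs} in Section~\ref{sec:graphs}. The implied constant is absolute. The quadratic order is best possible, since a robust graph may contain a long path with lists $\{1,2,3\}$, and such a path can require quadratically many steps~\cite{BJLPP}.

A cover of $K_n$ is \emph{full} if all lists have size $n$ and all matchings are perfect. Question~30(a) of~\cite{CCCHK} asks which covers of $K_n$ are bad. Up to isomorphism, one of the three full covers of $K_3$ is bad, and a computer search reported there shows that exactly three of the $75$ for $K_4$ are bad.

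We need two constructions. Let $T$ be a graph on the vertex set of $K_n$. In the cover \emph{twisted along $T$}, every list consists of $n-2$ ordinary colors and of two \emph{signs} $+$ and $-$. Equal ordinary colors are matched on every edge. Opposite signs are matched on the edges of $T$, and equal signs on the other edges. The \emph{M\"obius--Kantor cover} of $K_4$ consists of a cycle $q_0q_1\cdots q_{11}$ and of four colors $h_0,\dots,h_3$, where $h_i$ is adjacent to $q_i$, $q_{i+4}$ and $q_{i+8}$. Its lists are $\{h_0,\dots,h_3\}$ and the three sets $\{q_j: j\equiv i \pmod 3\}$.

\begin{theorem}\label{thm:cliques}
For $n\ge3$, a full cover of $K_n$ is bad if and only if it is isomorphic to one of the following:
\begin{enumerate}[(i)]
\item the cover twisted along a graph $T$ that has no induced $P_4$ or $2K_2$, and in which some three vertices span an odd number of edges;
\item the M\"obius--Kantor cover, with $n=4$.
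\end{enumerate}
\end{theorem}

The proof, in Section~\ref{sec:cliques}, uses no computer. For $n=3$ the theorem gives one bad cover. For $n=4$ it gives three: the covers twisted along one edge and along $K_4$, and the M\"obius--Kantor cover. This agrees with the counts of~\cite{CCCHK}.

\section{Preliminaries}

A color \emph{blocks} its neighbors in $H$. It blocks at most one color in each list. A \emph{partial coloring} is an independent set of $H$ with at most one element in each list. Its \emph{residual cover} is the cover of the uncolored vertices obtained by deleting the blocked colors. The residual cover still satisfies the condition on list sizes, so every partial coloring extends greedily to a coloring.

We also use a standard variant of greedy coloring. A connected graph can be colored as soon as every list has size at least the degree and one list is larger: color the vertices by decreasing distance to the vertex with the larger list.

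A vertex $v$ has \emph{surplus} if $|L(v)|\ge\deg(v)+2$. The list version of the next lemma is the Key Lemma of~\cite{CCCHK}. We only need a crude bound, which follows from the degeneracy argument of~\cite{CHJ,DFFV}.

\begin{lemma}\label{lem:surplus}
If $G$ is connected and some vertex has surplus, then any two colorings are joined by at most $2^n-1$ recolorings.
\end{lemma}
\begin{proof}
Let $w$ have surplus. With the same lists, every component of $G-w$ has a vertex with surplus. By induction, the restrictions to $G-w$ are joined by at most $2^{n-1}-1$ steps. Before each step, give $w$ a color blocked neither by its neighbors nor by the color about to be used. At most $\deg(w)+1$ colors are excluded. At the end, give $w$ its target color.
\end{proof}

Hence, to prove that a connected graph is robust, we may assume that no vertex has surplus. As in~\cite{FJP,CCCHK}, unfrozen vertices can be moved around.

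\begin{lemma}\label{lem:move}
If $v$ is frozen in $\varphi$, and $\varphi'$ differs from $\varphi$ on exactly one neighbor of $v$ and not on $v$, then $v$ is unfrozen in $\varphi'$. In particular, if $G$ is connected, at most $n$ steps lead from any unfrozen coloring to one in which a prescribed vertex is unfrozen.
\end{lemma}
\begin{proof}
The neighbors of a frozen vertex $v$ block $\deg(v)$ distinct colors of $L(v)$. When one neighbor changes, the color it was blocking becomes available. For the second assertion, follow a path from an unfrozen vertex, and recolor the current vertex whenever the next one is frozen.
\end{proof}

Our main tool adapts the idea, from Lov\'asz's proof of Brooks' theorem~\cite{Lovasz}, of giving the same color to two neighbors of a vertex. A \emph{pin at $z$} is a partial coloring of one of the following two types:
\begin{itemize}
\item one color, on a neighbor of $z$, that blocks no color of $L(z)$;
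\item two colors that block the same color of $L(z)$, called a \emph{center} of the pin.
\end{itemize}
The vertex $z$ has surplus in the residual cover of a pin at $z$, so it is unfrozen in every coloring that contains the pin. Conversely, if $z$ has no surplus and is unfrozen in a coloring, then this coloring contains a pin at $z$.

\begin{lemma}\label{lem:pin}
\begin{enumerate}[(i)]
\item If a coloring contains a pin at $z$ that does not block $e\in L(z)$, then it is equivalent to a coloring that contains $e$.
\item If $G$ has an induced $P_3$, then every cover of $G$ has an unfrozen coloring.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i), apply Lemma~\ref{lem:surplus} to the component of $z$ in the residual cover of the pin. For (ii), let $xzy$ be an induced path and $g\in L(z)$. Either $\{g\}$ is a pin at $x$ or at $y$, or the neighbors of $g$ in $L(x)$ and $L(y)$ form a pin at $z$. Extend this pin to a coloring.
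\end{proof}

A color $e\in L(z)$ is a \emph{hub towards $w$} if $\{e\}$ is a pin at $w$. If $w$ is a neighbor of $z$ without surplus and $\deg(w)<\deg(z)$, then $L(z)$ contains a hub towards $w$.

\begin{lemma}\label{lem:hub}
Let $C$ be a component of $G-z$, and let $e\in L(z)$ be a hub towards a vertex of $C$.
\begin{enumerate}[(i)]
\item While $z$ has color $e$, any coloring of $C$ can be transformed into any other.
\item For every $e'\in L(z)$, some coloring of $C$ blocks neither $e$ nor $e'$.
\end{enumerate}
In particular, if $G-z$ is connected, all the colorings that give $z$ a hub lie in one class.
\end{lemma}
\begin{proof}
Part (i) is Lemma~\ref{lem:surplus}. For (ii), delete the colors blocked by $e$ or $e'$. Every vertex of $C$ keeps at least as many colors as its degree in $C$, and one vertex keeps more. So $C$ can be colored.
\end{proof}

\section{Robust graphs}\label{sec:graphs}

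In this section we prove Theorem~\ref{thm:graphs}. We first give bad covers of the exceptional graphs. Then we show that a few small graphs are robust. Finally, we show that every other connected graph on at least four vertices contains one of these small graphs, and that it inherits robustness from it.

\subsection{Exceptional graphs}

\begin{lemma}\label{lem:exceptions}
Paths on at least four vertices, cycles and spiked cliques have bad covers.
\end{lemma}
\begin{proof}
\emph{Paths.} Consider list colorings of $v_1\cdots v_n$ with colors in $\mathbb Z_3$, where $L(v_1)=\{0,1\}$, $L(v_n)=\{n-1,n\}$, and the other lists are $\mathbb Z_3$. Let $\varepsilon_i\in\{1,-1\}$ be the integer congruent to $\varphi(v_{i+1})-\varphi(v_i)$. The integer
\[
\textstyle\sum_i\varepsilon_i-2\,[\varphi(v_1)=1]+2\,[\varphi(v_n)=n],
\]
where a bracket is $1$ if its condition holds and $0$ otherwise, is unchanged by every recoloring. Take $\varphi(v_1)=0$. If all $\varepsilon_i$ equal $1$, the invariant is $n-1$ and $v_n$ is unfrozen. If instead the first three equal $-1$, it is $n-7$ and $v_1$ is unfrozen.

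\emph{Cycles.} Give the cycle $v_1\cdots v_n$ the lists $\mathbb Z_3$. Match $c$ with $-c$ on $v_nv_1$, and with $c$ on the other edges. Define $\varepsilon_1,\dots,\varepsilon_{n-1}$ as above, and let $\varepsilon_n\equiv-\varphi(v_1)-\varphi(v_n)$. Since $\sum_i\varepsilon_i\equiv\varphi(v_1)$, every vector of $\{1,-1\}^n$ comes from a coloring. A recoloring reverses exactly two of the $\varepsilon_i$, so their product is invariant. Both products occur with $\varepsilon_1\ne\varepsilon_2$, and then $v_2$ is unfrozen.

\emph{Spiked cliques.} Cliques are treated in Lemma~\ref{lem:twisted}, so assume that there is a leaf. Give each of the $q$ vertices of the clique the same $q-1$ ordinary colors. Add both signs $+$ and $-$ if the vertex carries a leaf, and one sign otherwise. As $q\ge3$, we can ensure that each sign appears in at least two lists. In the clique, match equal ordinary colors and opposite signs. Match the two colors of each leaf with the two signs of its neighbor.

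In every coloring, some vertex of the clique has a sign, and all the signs used are equal. No vertex can go directly from one sign to the other, because of its leaf. So the sign used is invariant. Each sign can be given to two vertices. This leaves an ordinary color unused, so the coloring is unfrozen.
\end{proof}

\subsection{Small robust graphs}

\begin{lemma}\label{lem:star}
Stars are robust.
\end{lemma}
\begin{proof}
Let $z$ be the center of a star with $m$ leaves and no surplus. Colorings that agree on $z$ are equivalent. Join $e,e'\in L(z)$ if some coloring of the leaves blocks neither of them. Each leaf excludes at most one pair, so we obtain $K_{m+1}$ minus at most $m$ edges. Two components of size at least two would force $m\ge3$ and at least $2(m-1)>m$ missing edges. If $e$ is isolated, then $e$ blocks a color of every leaf, and the only coloring containing $e$ is frozen.
\end{proof}

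\begin{lemma}\label{lem:degree}
Let $z$ be a vertex of degree at least two such that $G-z$ is connected. If all the neighbors of $z$ but at most one have smaller degree than $z$, then $G$ is robust.
\end{lemma}
\begin{proof}
Assume that there is no surplus. By Lemma~\ref{lem:move}, every class has a coloring with a pin at $z$. Some hub of $L(z)$ is not blocked by this pin. Indeed, $L(z)$ contains a hub, and a pin of size one blocks nothing in $L(z)$. A pin of size two colors a neighbor $w$ of smaller degree, so its center in $L(z)$ is not a hub towards $w$. By Lemma~\ref{lem:pin}, every class has a coloring that gives $z$ a hub. We conclude with Lemma~\ref{lem:hub}.
\end{proof}

In particular, the \emph{diamond} $K_4-e$ is robust. So is the \emph{claw} $K_{1,3}$. A \emph{tailed triangle} consists of a triangle $xyz$, a vertex $b$ whose only neighbor in the triangle is $z$, and a vertex $b'$ adjacent to $b$ and to at most one vertex of the triangle. There are three such graphs: the \emph{tadpole} ($b'$ has no neighbor in the triangle), the \emph{bowtie} ($b'$ is adjacent to $z$) and the \emph{house} ($b'$ is adjacent to $x$).

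\begin{lemma}\label{lem:tailed}
Tailed triangles are robust.
\end{lemma}
\begin{proof}
Lemma~\ref{lem:degree} applies to the house. Consider a cover of the tadpole or of the bowtie without surplus. The graph $G-z$ consists of two edges, and all the neighbors of $z$ have degree two. As in Lemma~\ref{lem:degree}, every class has a coloring that gives $z$ a hub. There are hubs towards both components of $G-z$. If $e$ is a hub towards one and $e'$ a hub towards the other, then by Lemma~\ref{lem:hub}(ii) some coloring of $G-z$ blocks neither. So it suffices to fix a hub $e$, and to prove that all the colorings containing $e$ are equivalent.

Let $C$ be a component of $G-z$ towards which $e$ is a hub, and let $D$ be the other one. While $z$ has color $e$, we can recolor $C$ at will. Call $g\in L(z)$ \emph{rigid} if its residual cover on $D$ consists of two perfectly matched lists of size two. If $g$ is not rigid, we can recolor $D$ at will while $z$ has color $g$. So assume that $e$ is rigid, and let $\tau,\tau'$ be the two colorings of $D$ that do not block $e$. We must transform $\tau$ into $\tau'$.

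If some non-rigid $g$ is blocked by neither $\tau$ nor $\tau'$, we are done. Indeed, we recolor $C$ so that it does not block $g$, move $z$ to $g$, replace $\tau$ by $\tau'$, and move $z$ back. When $D$ is the edge $bb'$ of the tadpole, a hub towards $b$ is such a color $g$.

We may thus assume that $D=\{x,y\}$. Name the colors so that $e$ blocks $x_1$ and $y_1$, and so that $x_2y_2$ and $x_3y_3$ are edges of $H$. Then $\tau=\{x_2,y_3\}$ and $\tau'=\{x_3,y_2\}$. Let $A$ and $A'$ be the sets of colors of $L(z)\setminus\{e\}$ not blocked by $\tau$ and by $\tau'$ respectively. Each has size at least $|L(z)|-3\ge1$. A rigid color other than $e$ blocks $x_2,y_2$ or $x_3,y_3$, so it is not in $A\cup A'$. Hence we may assume that $A$ and $A'$ are disjoint.

Then each of the at least three colors of $L(z)\setminus\{e\}$ is adjacent to one of $x_2,x_3,y_2,y_3$. So at most one of them is adjacent to two, and the others are hubs towards $D$. By Lemma~\ref{lem:hub}(ii), for all $g\in A$ and $g'\in A'$, some coloring $\rho$ of $D$ blocks neither $g$ nor $g'$.

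We claim that some coloring of $C$ leaves unblocked $e$, a color $g\in A$ and a color $g'\in A'$. In the tadpole, $b$ has three colors and none of them blocks $e$, so any $g$ and $g'$ will do. In the bowtie, $|A|=|A'|=2$. Take a coloring of $C$ that does not block $e$. If it fails, its two colors block the two elements of $A$, or those of $A'$. Since $e$ is a hub, one vertex of $C$ can be recolored, and the new coloring succeeds.

With this coloring on $C$, we move $z$ to $g$, replace $\tau$ by $\rho$, move $z$ to $g'$, replace $\rho$ by $\tau'$, and move $z$ back to $e$.
\end{proof}

\begin{lemma}\label{lem:subdiv}
The graph obtained from $K_4$ by subdividing one edge once is robust.
\end{lemma}
\begin{proof}
Let $v$ be the vertex of degree two, let $a,b$ be its neighbors, and let $z,t$ be the other vertices. Assume that there is no surplus. Let $e\in L(a)$ and $f\in L(b)$ be hubs towards $v$. Some coloring contains both, so by Lemma~\ref{lem:hub} one class contains all the colorings that use $e$ or $f$.

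Suppose that there is another class $\mathcal K$. By Lemmas~\ref{lem:move} and~\ref{lem:pin}, a coloring of $\mathcal K$ contains a pin $\{z_1,t_1\}$ with center $e$, and a coloring of $\mathcal K$ contains a pin $\{z_2,t_2\}$ with center $f$, where $z_i\in L(z)$ and $t_i\in L(t)$. By Lemma~\ref{lem:surplus}, all the colorings containing $\{z_1,t_1\}$ are in $\mathcal K$. So this pin blocks $f$, and by symmetry we may assume that $z_1=z_2$.

Choose $t'\in L(t)\setminus\{t_1\}$ not adjacent to $z_1$, taking $t'=t_2$ if $t_2\neq t_1$. Choose $z'\in L(z)\setminus\{z_1\}$ not adjacent to $t'$. Among $z_1,t_1,z',t'$, two block $e$ and two block $f$. So $a$ and $b$ each have a color blocked by none of the four. Extend these two colors and $\{z_1,t_1\}$ to a coloring, which is in $\mathcal K$. We can now recolor $t$ with $t'$, then $z$ with $z'$, and then $a$ with $e$, a contradiction.
\end{proof}

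\subsection{From small graphs to all graphs}

A \emph{seed} is a connected robust graph $F$ on at most five vertices that has an induced $P_3$, and such that every connected graph obtained by adding one vertex to $F$ is robust. A seed can supply the rest of the graph with unfrozen vertices indefinitely. Unfrozen vertices are duplicated for a similar purpose in~\cite{BFHR}.

\begin{lemma}\label{lem:grow}
If a connected graph $G$ has an induced seed $F$, then in every cover of $G$, any two unfrozen colorings are joined by $O(n^2)$ recolorings.
\end{lemma}
\begin{proof}
Call a coloring \emph{active} if a vertex of $F$ is unfrozen, and let $d(u)$ be the distance from $u$ to $F$. By Lemma~\ref{lem:move}, it suffices to join two active colorings $\alpha$ and $\beta$. For a connected graph on at most six vertices, classes have bounded diameter: either Lemma~\ref{lem:surplus} applies, or the number of colorings is bounded. We use two operations. Each of them starts and ends with an active coloring.

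\begin{enumerate}[(1)]
\item \emph{If $d(u)=1$ and $c\in L(u)$ is blocked by no vertex outside $F$, we can give $u$ the color $c$ in $O(1)$ steps, recoloring only $u$ and vertices of $F$.} Fix the colors of all the other vertices. By Lemma~\ref{lem:pin}(ii), the residual cover of $F+u$ has an active coloring containing $c$. Since $F+u$ is robust, we can reach it.

\item \emph{If $u\notin F$, we can change the color of $u$ in $O(d(u))$ steps, recoloring only vertices of $F$ and of one shortest path from $u$ to $F$.} If $d(u)=1$, use (1) with a second color of the residual list of $u$. Otherwise, if $u$ is frozen, first apply (2) to the next vertex of the path. This unfreezes $u$ by Lemma~\ref{lem:move}. Then recolor $u$, which does not affect $F$.
\end{enumerate}

Starting from $\alpha$, we treat the vertices $v\notin F$ by nonincreasing $d(v)$. Each receives its color $\beta(v)$ and is never recolored again. A \emph{blocker} is a neighbor of $v$ outside $F$ whose current color blocks $\beta(v)$. Blockers are untreated, so they are at distance $d(v)$ or $d(v)-1$ from $F$. A blocker ceases to be one when its color changes. Applying (2) to a blocker changes no treated vertex. It creates at most one new blocker if the distance is $d(v)$, and none if the distance is $d(v)-1$.

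If $d(v)\le2$, we apply (2) to all the blockers, the farthest first. Assume now that $d(v)\ge3$. As long as there are two blockers, $v$ is unfrozen. By Lemma~\ref{lem:move}, we can then recolor a blocker, after recoloring $v$ if necessary. These steps do not affect $F$. Once at most one blocker is left, two applications of (2) suffice. In both cases, the blockers are eliminated in $O(n)$ steps.

We then give $v$ the color $\beta(v)$, directly if $d(v)\ge2$ and by (1) otherwise. At the end, the coloring is active and agrees with $\beta$ outside $F$. As $F$ is robust, $O(1)$ further steps lead to $\beta$.
\end{proof}

To recognize seeds, we use the following criteria.

\begin{lemma}\label{lem:link}
Let $G$ be connected, and let $v$ be a vertex such that $F=G-v$ is connected and robust. Then $G$ is robust in each of the following cases:
\begin{enumerate}[(a)]
\item $F-N(v)$ has an induced $P_3$;
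\item $v$ lies in a robust induced subgraph $B$ of $G$ such that $B-v$ has an induced $P_3$;
\item $F$ has an edge $zw$ such that $z\notin N(v)$, $\deg_G(w)<\deg_G(z)$, and $v,w$ are in the same component of $G-z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Assume that there is no surplus. For $c\in L(v)$, let $U_c$ be the set of colorings that contain $c$ and have an unfrozen vertex in $F$. Each $U_c$ lies in one class since $F$ is robust, and each class meets some $U_c$ by Lemma~\ref{lem:move}. So it suffices to find, for all $c,c'\in L(v)$, equivalent colorings in $U_c$ and $U_{c'}$.

For every nonempty $Y\subseteq V(F)$, some coloring of $F-Y$ blocks neither $c$ nor $c'$. Indeed, color the vertices by decreasing distance to $Y$ in $F$. Each of them has an uncolored neighbor in $F$, which compensates for the additional excluded color.

In case (a), let $Y$ be the induced $P_3$. Extend the coloring of $F-Y$ to $Y$ so that a vertex of $Y$ is unfrozen, by Lemma~\ref{lem:pin}(ii). Adding $c$ or $c'$ gives the required colorings.

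In case (b), let $Y=V(B)\setminus\{v\}$. By Lemma~\ref{lem:pin}(ii), the residual cover of $B$ has colorings containing $c$ and $c'$ respectively, each with an unfrozen vertex in $Y$. They are equivalent since $B$ is robust.

In case (c), give $z$ a hub towards $w$. Extend it to two colorings that contain $c$ and $c'$ respectively, and that differ only on the component of $v$ in $G-z$. The vertex $w$ is unfrozen in both, and they are equivalent by Lemma~\ref{lem:hub}(i).
\end{proof}

\begin{lemma}\label{lem:seeds}
The claw, the diamond and the tailed triangles are seeds.
\end{lemma}
\begin{proof}
Let $F$ be one of these graphs, which we know to be robust, and let $G=F+v$ be connected. The letters (a), (b), (c) refer to Lemma~\ref{lem:link}.

Let $F$ be a claw with center $z$, and suppose that $v$ is adjacent to $z$. Two leaves are both adjacent or both non-adjacent to $v$. With $z$ and $v$ they induce a diamond or a claw, and (b) applies. If $v$ is not adjacent to $z$, it is adjacent to a leaf $w$, and (c) applies.

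Let $F$ be a diamond, with $z,t$ of degree three and $x,y$ of degree two. Suppose first that $v$ is adjacent to $z$ or $t$, say to $z$. If $v$ is adjacent to both or neither of $x,y$, then (b) applies to $\{v,z,x,y\}$. Otherwise Lemma~\ref{lem:degree} applies to $z$. Suppose now that $N(v)\subseteq\{x,y\}$. If equality holds, use Lemma~\ref{lem:subdiv}. If, say, $N(v)=\{x\}$, then (c) applies to the edge $zy$.

Let $F$ be a tailed triangle, named so that $b'$ is not adjacent to $y$. By the previous cases and Lemma~\ref{lem:grow}, we may assume that $G$ has no induced claw or diamond. So $v$ has three neighbors or at most one neighbor in $xyz$. If it has three, then $b$ and $b'$ each have at most one neighbor in the triangle $xvz$, since otherwise they would form a diamond with $y$. So $G-y$ is a tailed triangle, and (b) applies. Suppose that $v$ has at most one neighbor in $xyz$. If $v$ is adjacent to $b$, then $G-b'$ is a tailed triangle, and (b) applies. Otherwise $v$ is not adjacent to $z$, as there is no claw. Then (a) applies to $xzb$ or to $yzb$.
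\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:graphs}]
By Lemmas~\ref{lem:exceptions}, \ref{lem:star}, \ref{lem:grow} and~\ref{lem:seeds}, it remains to show that a connected graph with no induced claw, diamond or tailed triangle is a path, a cycle or a spiked clique. If it has no triangle, its maximum degree is at most two. Otherwise, let $Q$ be a maximal clique of size at least three. As there is no diamond, every other vertex has at most one neighbor in $Q$. As there is no tailed triangle, a vertex outside $Q$ with a neighbor in $Q$ is a leaf. As there is no claw, no vertex of $Q$ carries two leaves.
\end{proof}

\section{Covers of cliques}\label{sec:cliques}

We now prove Theorem~\ref{thm:cliques}. We first check that the listed covers are bad. Then we show that, apart from the M\"obius--Kantor cover, a bad full cover is twisted along some graph. Finally, we determine this graph.

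\subsection{Two invariants}

\begin{lemma}\label{lem:twisted}
The covers listed in Theorem~\ref{thm:cliques} are bad. In particular, $K_n$ has a bad cover for every $n\ge3$.
\end{lemma}
\begin{proof}
Consider the cover twisted along $T$. As $T$ has no induced $P_4$ or $2K_2$, any two non-adjacent vertices of $T$ have nested neighborhoods. In a coloring, let $Z$ be the set of vertices that receive a sign. We have $|Z|\ge2$, and two vertices of $Z$ have the same sign exactly when they are adjacent in $T$.

Define the \emph{value} of a pair of vertices of $Z$ as follows. If they are adjacent in $T$, it is their common sign. Otherwise it is the sign of the one with the strictly larger neighborhood, and it is undefined if the neighborhoods are equal. Any three vertices of $Z$ span one or three edges of $T$. If they span only $xy$, the neighborhoods of $x$ and $y$ strictly contain that of the third vertex. So in both cases the three pairs have the same value. Hence, when $|Z|\ge3$, all the pairs of $Z$ have the same value.

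No vertex can go directly from one sign to the other, since $|Z|\ge2$. When a step adds a vertex to $Z$ or removes one, the larger of the two sets has size at least three. So the property that all the pairs of $Z$ have value $+$ is invariant. Three vertices that span an odd number of edges can receive signs with either value. Giving ordinary colors to the other vertices leaves one ordinary color unused, so both colorings are unfrozen. For the last assertion of the lemma, let $T$ have a single edge.

The M\"obius--Kantor cover is bipartite, and each list has two colors on each side. Index the colors of each list modulo $4$. Going around a $4$-cycle of $K_4$ shifts the index by $2$, so every $4$-cycle lifts to $8$-cycles. Suppose that a coloring has two colors on each side. For each vertex, keep the two colors on the side that it uses. These eight colors induce an $8$-cycle, and the coloring is an independent set of size four that meets both sides of this cycle. This is impossible. So every coloring has a majority side, and this side is invariant. A coloring contained in one side is unfrozen, and there is one on each side.
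\end{proof}

\subsection{Pins in full covers}

Until the end of the section, we consider a bad full cover of $K_n$. Its pins are the pairs of colors at distance two in $H$. By Lemma~\ref{lem:surplus}, all the colorings that contain a given pin lie in one class, which we call the class of the pin. By Lemma~\ref{lem:move}, every class has a pin with a center in any prescribed list.

\begin{lemma}\label{lem:exchange}
Two pins $P$ and $Q$ with no edge of $H$ between them have the same class in each of the following cases:
\begin{enumerate}[(i)]
\item $P\cup Q$ has at most one color in each list;
\item exactly one list contains two colors of $P\cup Q$, and one of the two pins has a center in a list disjoint from the other pin.
\end{enumerate}
\end{lemma}
\begin{proof}
In case (i), some coloring contains both pins. In case (ii), let $K$ be the clique formed by the vertices whose lists avoid $P\cup Q$. Delete from their lists the colors blocked by $P\cup Q$. Each vertex of $K$ keeps at least $|K|-1$ colors, and the list of the center keeps at least $|K|$. So $K$ can be colored. This gives colorings that contain $P$ and $Q$ respectively, and that differ on a single vertex.
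\end{proof}

The lists of three vertices induce a disjoint union of cycles, whose lengths are multiples of three. A \emph{ring} is such a cycle $q_0q_1\cdots$ of length at least six. Each pair $\{q_i,q_{i+2}\}$ is a pin, and every pin arises in this way. By Lemma~\ref{lem:exchange}(i), the pins $\{q_i,q_{i+2}\}$ and $\{q_{i+2},q_{i+4}\}$ have the same class. So the pins of a ring of odd length all have the same class. In a ring of even length, the class depends only on the parity of $i$. We say that the ring is \emph{split} if its pins have two different classes.

A color is \emph{trivial} if its component in $H$ is a clique. Equivalently, it is not a center of any pin. All lists contain the same number $r$ of nontrivial colors, and $r\ge2$. If $r=2$, the cover is twisted along some graph. This is the case when $n=3$, since otherwise $H$ is a $9$-cycle and there is a single class.

\begin{lemma}\label{lem:hexagon}
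If $n\ge4$ and some ring of length six is split, then $r=2$.
\end{lemma}
\begin{proof}
Let the ring be $p_0\cdots p_5$, with $p_i,p_{i+3}\in L(v_i)$ for $i=0,1,2$. Call \emph{red} the class of its even pins, and \emph{blue} the class of its odd pins. Let $t$ be another vertex. We claim that a color $h\in L(t)$ with a neighbor on the ring has three neighbors on it. Up to symmetry, there are three other possibilities.

\emph{The only neighbor is $p_0$.} Let $g\in L(v_1)$ be adjacent to $h$, and let $g'\in L(v_0)$ be adjacent to $g$. Neither is on the ring. By Lemma~\ref{lem:exchange}(i), the pin $\{h,g'\}$ has the class of both $\{p_2,p_4\}$ and $\{p_1,p_5\}$, a contradiction.

\emph{The neighbors are $p_0$ and $p_1$.} The pin $\{h,p_2\}$ is red and the pin $\{h,p_5\}$ is blue, by comparison with $\{p_2,p_4\}$ and $\{p_3,p_5\}$. This contradicts Lemma~\ref{lem:exchange}(ii).

\emph{The neighbors are $p_0$ and $p_2$.} Define $g$ and $g'$ as above, and let $h'\in L(t)$ be adjacent to $g'$. Then $h'\ne h$. The pin $\{g,p_0\}$ has center $h$, so it has the class of $\{p_4,p_0\}$ by Lemma~\ref{lem:exchange}(ii). Hence the pin $\{g,h'\}$ is red too, by Lemma~\ref{lem:exchange}(i). By Lemma~\ref{lem:exchange}, it is joined by an edge to each of the blue pins $\{p_3,p_5\}$ and $\{p_1,p_3\}$. Now $g$ has no neighbor on the ring, and the neighbor of $h'$ in $L(v_0)$ is $g'$. So $h'$ is adjacent to $p_5$ and $p_1$. Thus the neighbor of $p_1$ in $L(t)$ is adjacent to $p_5$ and not to $p_3$. The reflection of the ring that fixes $p_1$ gives the opposite conclusion. This proves the claim.

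Let $g\in L(v_0)$ be off the ring. By the claim, no neighbor of $g$ is on the ring or adjacent to it. Suppose that $g$ is a center of a pin $Q$. If $Q$ meets at most one of $L(v_1)$ and $L(v_2)$, then Lemma~\ref{lem:exchange}(i) shows that it is both red and blue. So $Q\subseteq L(v_1)\cup L(v_2)$, and $Q$ is the only pin with center $g$. The neighbor of $g$ in a fourth list is therefore another center of $Q$. By Lemma~\ref{lem:exchange}(ii), $Q$ has the class of both $\{p_0,p_4\}$ and $\{p_1,p_3\}$, a contradiction. So $g$ is trivial, and $r=2$.
\end{proof}

\subsection{Reducing to two nontrivial colors}

For a nontrivial color $a\in L(u)$, let $U_a$ be the set of colorings that contain $a$ and in which a vertex other than $u$ is unfrozen. We distinguish two cases, according to whether some $U_a$ meets two classes.

\begin{lemma}\label{lem:mixed}
If $n\ge4$ and some $U_a$ meets two classes, then $r=2$.
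\end{lemma}
\begin{proof}
As $a$ is nontrivial, it has two non-adjacent neighbors $k\in L(z)$ and $k'\in L(w)$. Let $b\in L(z)$ be adjacent to $k'$, and let $b'\in L(w)$ be adjacent to $k$. Let $R$ be the residual cover of $\{a\}$, which has no surplus. We identify the colorings of $R$ with the colorings that contain $a$. In $R$, the color $b$ is a hub towards $w$, and $b'$ is a hub towards $z$. The set $\{a,b,b'\}$ is a partial coloring. So by Lemma~\ref{lem:hub}, all the colorings of $R$ that give $z$ or $w$ a hub of $R$ lie in one class, which we call red. Call blue another class that meets $U_a$.

By Lemma~\ref{lem:pin}, if a blue coloring of $R$ contains a pin of $R$ at $z$, then this pin blocks every hub of $R$ in $L(z)$. The same holds for $w$. Such pins exist by Lemma~\ref{lem:move}. So $b$ and $b'$ are the only hubs of $R$ in $L(z)$ and $L(w)$. Moreover, there is a blue pin $\{c,c'\}$ in $R$ with center $b$. Let $c\in L(x)$. Neither $c$ nor $c'$ is in $L(w)$, since $k'$ is not in $R$.

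We claim that $c$ is adjacent to $b'$. Let $g$ be the neighbor of $c$ in $L(w)$. If $g=k'$, then $\{c\}$ is a pin of $R$ at $w$ that does not block $b'$, which is impossible. If $g\notin\{k',b'\}$, the neighbor $g'$ of $g$ in $L(z)$ is neither $b$ nor $k$. Then $\{c,c',g'\}$ extends to a blue coloring of $R$. This coloring contains the pin $\{c,g'\}$ at $w$, which does not block $b'$, again a contradiction. So $c$ is adjacent to $b'$, and so is $c'$ by symmetry.

Let $d$ be the neighbor of $a$ in $L(x)$. Since $d\ne c$, it is adjacent to neither $b$ nor $b'$. It is adjacent to $k$, as otherwise its neighbor in $L(z)$ would be a second hub of $R$. For the same reason, it is adjacent to $k'$. So $c\,b\,k'd\,k\,b'$ is a ring of length six. Its pin $\{b,b'\}$ is red. Its pin $\{k,k'\}$ is blue, because $\{k,k',c,c'\}$ is a partial coloring. We conclude with Lemma~\ref{lem:hexagon}.
\end{proof}

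\begin{lemma}\label{lem:pure}
If $n\ge4$ and every $U_a$ lies in one class, then $r=2$ or the cover is the M\"obius--Kantor cover.
\end{lemma}
\begin{proof}
Call one class red, and all the others blue. Call a nontrivial color $a$ red or blue according to the class of $U_a$. Both colors of a red pin are red, and both colors of a blue pin are blue. Moreover:
\begin{quote}
$(*)$ Let $P$ be a pin such that $P$ and one of its centers avoid $L(t)$, and let $h\in L(t)$ be nontrivial. If one of $h$ and $P$ is red and the other is blue, then $h$ has a neighbor in $P$.
\end{quote}
Indeed, otherwise a coloring of $U_h$ would contain $P$.

Every list contains a red color. To see this, take a ring whose colors $q_0,q_2,q_4,\dots$ are red. These colors meet the three lists of the ring. In any other list $L(t)$, the neighbors of $q_0$ and $q_3$ are distinct. So some $q_i$ with $i$ odd has a neighbor $h\in L(t)$ that is not adjacent to both $q_{i-1}$ and $q_{i+1}$. Then $h$ forms a pin with one of them, and $h$ is red.

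Take a ring of length $3j$ whose colors $q_0,q_2,q_4,\dots$ are blue, and a red color $h$ in a list that avoids the ring. The pins $\{q_0,q_2\},\{q_2,q_4\},\dots$ form a cycle, of length $3j/2$ if $j$ is even and $3j$ if $j$ is odd. By $(*)$, the neighbors of $h$ form a vertex cover of this cycle. There are at most three of them on the ring, so $j\in\{2,4\}$.

In particular, $h$ has two neighbors of even index. They are non-adjacent, so they form a blue pin with red center $h$. The ring through these three colors alternates between red and blue, so it is split. From now on, $q_0q_1\cdots$ denotes this ring. By the previous paragraph, its length is $6$ or $12$. If it is $6$, we apply Lemma~\ref{lem:hexagon}.

Assume that the length is $12$, so that $r\ge4$. Let $L(t)$ be a list that avoids the ring. By $(*)$, the three neighbors on the ring of a nontrivial color of $L(t)$ cover the six even pins or the six odd pins. So they are $q_i,q_{i+4},q_{i+8}$ for some $i\in\{0,1,2,3\}$. Hence $r=4$, and each $i$ corresponds to exactly one color $h_i\in L(t)$. If $n=4$, this is the M\"obius--Kantor cover.

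If $n\ge5$, define $h'_0,\dots,h'_3$ in the same way in a fifth list. Say that the even colors of the ring are blue. The color $h_0$ forms a pin with $q_1$, so it is red. The pins $\{h'_1,q_2\}$ and $\{h'_3,q_2\}$ are blue, with centers $q_1$ and $q_3$. As $h_0$ is not adjacent to $q_2$, it is adjacent to both $h'_1$ and $h'_3$ by $(*)$. This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cliques}]
By Lemmas~\ref{lem:twisted}, \ref{lem:mixed} and~\ref{lem:pure}, it remains to consider a bad cover that is twisted along some graph $T$. Exchanging the names of the two signs at a vertex complements the edges of $T$ at this vertex. So we may assume that some vertex $z$ is isolated in $T$.

Every class has a pin with a center in $L(z)$. These pins give the same sign $s$ to both ends of an edge $xy$ of $T$, and we denote them by $(xy,s)$. We write $\sim$ for having the same class. Lemma~\ref{lem:exchange}(i) gives two relations.
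\begin{itemize}
\item If $xy$ and $xy'$ are edges of $T$, then $(xy,s)\sim(xy',s)$. Indeed, both have the class of the pin that gives $s$ to $x$ and $-s$ to $z$.
\item If $xy$ and $x'y'$ are disjoint edges of $T$, and $xx'$, $xy'$, $x'y$ are non-edges, then $(xy,s)\sim(x'y',-s)$. Indeed, both have the class of the pin that gives $s$ to $x$ and $-s$ to $x'$.
\end{itemize}
Hence, for any fixed edge $e$ of $T$, every class is that of $(e,+)$ or of $(e,-)$. As the cover is bad, $(e,+)\not\sim(e,-)$. It follows that no component of $T$ has an induced $P_4$ or $2K_2$, and that at most two components have an edge.

If there are two such components, exchange the signs on the vertices of one of them. This adds all the edges between this component and the rest of $T$. The result has no induced $P_4$ or $2K_2$, since these two graphs have connected complements. Finally, $z$ and the ends of $e$ span an odd number of edges, and exchanging signs preserves this parity.
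\end{proof}

\section{Further work}

We have answered parts (a) and (c) of Question~30 of~\cite{CCCHK}. Part (b), on linear bounds for the diameter, is not addressed here. Long paths with lists of size three are the only source of quadratic distances that we know. Does every class have diameter $O(n)$ when the minimum degree is at least three?

Theorem~\ref{thm:cliques} concerns full covers. Partial matchings allow many more classes. For even $n$, give every vertex of $K_n$ the same $n-1$ ordinary colors and one special color. Let the special colors conflict everywhere except along a perfect matching. The vertices with a special color then always lie in one fixed edge of this matching, so there are at least $n/2$ classes. It would be interesting to describe all the bad covers of cliques with partial matchings, and those of spiked cliques.

\end{document}
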